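\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Aff}{\mathrm{Aff}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Rigidity of the equivalence of Schr\"odinger models]
{Rigidity of the unitary equivalence of Schr\"odinger models in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

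\begin{abstract}
On a noncompact symmetric space, the geodesic flow carries the vertical
polarization of the cotangent bundle to the Fourier polarization. Ferreira,
Hilgert, Mour\~ao and Nunes showed that its quantization, the quantum geodesic
transform, tends to the Fourier--Helgason transform.

The polarizations and the transform make sense on the universal cover of any
closed negatively curved manifold, and the classical limit always exists. We
show that the quantum limit is a rigidity phenomenon.

First, we prove that even the probability densities can converge only if the
heat kernel is a radial function times the Van Vleck factor. When this holds, the
transform converges strongly to a unitary Fourier--Helgason transform. Then we
prove that this happens exactly in constant curvature, for all closed negatively
curved surfaces and three-manifolds, and in every dimension under strict
$1/4$-pinching. The pinching constant is optimal. The same argument settles, for
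these manifolds, when the visual measures minimize Mohsen's Rayleigh quotient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The cotangent bundle of a complete simply connected manifold $X$ of negative
curvature has two distinguished real polarizations. The vertical one, $\Pm_0$,
is given by the projection $T^*X\to X$. The Fourier polarization $\Pm_{\rm F}$ is
given by the projection
\[
T^*X\setminus 0\longrightarrow \RR_+\times\partial X,
\]
which records the speed and the forward endpoint of a geodesic. Each of them
defines a Schr\"odinger model, and one wants to know whether the two
quantizations agree.

For symmetric spaces $G/K$, Lisiecki \cite{Lis} found that the
Blattner--Kostant--Sternberg pairing of the two models is unitary when $G$ is
complex, but not in general. Ferreira, Hilgert, Mour\~ao and Nunes \cite{FHMN}
replaced the pairing by a lift $U_t$ of the geodesic flow, the quantum geodesic
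transform (QGT). They proved that a regularization of $U_t$ tends to the
Fourier--Helgason (FH) transform, up to phases, as $t\to+\infty$.

Their proof uses the group, but their construction does not. Let $X$ be the
universal cover of any closed manifold $M$ of negative curvature. Then:
\begin{itemize}
\item[(P1)] the images $\Pm_t$ of $\Pm_0$ under the geodesic flow converge to
$\Pm_{\rm F}$;
\item[(P2)] $U_t$ is a unitary map from $L^2(X)$ to $L^2(\RR_+\times\partial X)$
for every $t>0$.
\end{itemize}
One may therefore ask whether the equivalence found in \cite{FHMN} is a general
property of geometric quantization, or one that singles out symmetric spaces.
This is the question addressed here.

Let $\lambda_0$ be the bottom of the spectrum of $-\Delta$ on $X$. Let $J(x,y)$
be the volume density in polar coordinates about $y$. Fix $o\in X$, and for
$\xi\in\partial X$ put
\[
e^{\psi_\xi(x)}=\lim_{y\to\xi}\big(J(o,y)/J(x,y)\big)^{1/2}.
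\]
This is the half-form factor of a plane wave issuing from $\xi$. Our main results
are the following.

\medskip
\noindent{\bf Theorem A} (Theorem \ref{thmA}, in Section \ref{seclimit}).
{\it For a closed manifold $M$ of negative curvature, the following are
equivalent.
\begin{itemize}
\item[(i)] For each $f\in L^2(X)$, the moduli $|U_tf|$ converge in $L^2$ along
some sequence $t\to+\infty$.
\item[(ii)] $U_t$ converges strongly to a unitary operator.
\item[(iii)] $\Delta e^{\psi_\xi}=-\lambda_0e^{\psi_\xi}$ for all
$\xi\in\partial X$.
\item[(iv)] The heat kernel of $X$ has the form $F(t,d(x,y))\,J(x,y)^{-1/2}$.
\item[(v)] $\lambda_0$ is the Liouville mean of $|\nabla\psi_\xi|^2$.
\end{itemize}
The limit in {\rm (ii)} is then an FH transform, given by \eqref{limit}.}

\medskip
\noindent{\bf Theorem B} (Theorem \ref{thmB}, in Section \ref{secrigid}).
{\it Suppose that $\dim M\le3$, or that the sectional curvatures of $M$ lie in
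$(-4a^2,-a^2]$ for some $a>0$. Then the conditions of Theorem A hold if and only
if $M$ has constant curvature.}

\medskip
The pinching cannot be relaxed. Complex hyperbolic manifolds have curvatures in
$[-4,-1]$ and satisfy (iv). Moreover, the failure of convergence cannot be cured
by a gauge transformation, or by quantizing the energy with another function of
the Laplacian (Remark \ref{remrobust}).

The closest rigidity theorem known to us concerns asymptotically harmonic
manifolds, whose horospheres all have the same constant mean curvature. If closed
and negatively curved, they are locally symmetric, by work of Foulon--Labourie
\cite{FL}, Benoist--Foulon--Labourie \cite{BFL} and Besson--Courtois--Gallot
\cite{BCG}. Asymptotic harmonicity trivially implies (iii). Under pinching, our
task is to prove the converse.

Condition (v) says that the visual measures minimize the Rayleigh quotient
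introduced by Mohsen \cite{Mo}. Ledrappier and Lim \cite{LL} showed that the
minimum is always attained by a family built from the Green function at
$\lambda_0$. Theorem B thus belongs with the rigidity problems for boundary
measures studied by Katok \cite{Ka} and Ledrappier \cite{Le}. Condition (iv) is a
form of Dowker's question \cite{Do} on the exactness of semiclassical
propagators. The idea of differentiating along $\partial X$ under a bunching
assumption, and then studying flow-invariant tensors, goes back to Kanai
\cite{Kan}, Hurder--Katok \cite{HK} and Hamenst\"adt \cite{Ha}. For FH transforms
on harmonic manifolds, see \cite{BKP}.

We expect the conditions of Theorem A to force local symmetry for every closed
negatively curved manifold. We do not prove this in dimension at least four
without the pinching assumption.

\section{Preliminaries}

\subsection{Notation}
The following notation is used throughout.

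$M$ is closed and connected, of dimension $n\ge2$, scaled so that its curvature
is at most $-1$;

$X$ is its universal cover, $\Gamma$ is the deck group, and $H=-\Delta$ acts on
$L^2(X)$;

$g^t$ is the geodesic flow on $SM$, and $\overline a$ is the Liouville mean of a
function $a$ on $SM$;

$d\omega$ is Lebesgue measure on a unit tangent sphere $S_yX$, which we identify
with $\partial X$;

$J$ is defined by $dx=J(x,y)\,dr\,d\omega$ for $x=\exp_y(r\omega)$, and is
symmetric in $x$ and $y$;

$r_y=d(\cdot,y)$ and $\psi_y=\psi(\cdot,y)$, where $\psi=-\frac12\log J$;

$r_\xi$ and $\psi_\xi$ are the limits of $r_y-r_y(o)$ and $\psi_y-\psi_y(o)$ as
$y\to\xi\in\partial X$.

\noindent For a \emph{pole} $p\in X\cup\partial X$ we put
\[
v_p=\nabla r_p,\qquad \partial_r=v_p\cdot\nabla,\qquad \sS_p=\nabla^2r_p,
\]
\[
L_p=\Delta+2\nabla\psi_p\cdot\nabla,\qquad q_p=e^{-\psi_p}\Delta e^{\psi_p}.
\]
We write $\nabla^\perp$ for the part of the gradient orthogonal to $v_p$. We
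identify $(x,\xi)\in X\times\partial X$ with the unit vector $v_\xi(x)$.

\subsection{Moving the pole}
For $Y\in T_yX$, let $\beta_Y=\partial_Yr_y$ and $\varphi_Y=\partial_Y\psi_y$ be
the derivatives with respect to $y$. They are functions of $x=\exp_y(r\omega)$,
and $\beta_Y=-\langle Y,\omega\rangle$. Since $\Delta r=\partial_r\log J$, we have
$L_yr_y=0$. Differentiating this identity and the definition of $q_y$ gives
\begin{equation}\label{basic}
\partial_r\beta_Y=0,\qquad L_y\beta_Y+2\,\partial_r\varphi_Y=0,\qquad
\partial_Yq_y=L_y\varphi_Y .
\end{equation}

\begin{lemma}\label{transport}
Let $0<\alpha<1$ and $k\ge1$. For $r=d(x,y)\ge1$ and $|Y|=1$,
\[
|\nabla^kr_y|+|\nabla^k\psi_y|\le C,\qquad
|\nabla^k\beta_Y|+|\nabla^k\varphi_Y|\le Ce^{-\alpha r}.
\]
\end{lemma}

\begin{proof}
By comparison, $\sS=\sS_y$ is bounded and $\sS\ge1$ on $v^\perp$. Also $\sS v=0$.
If $\partial_rf=g$, then along each ray
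\begin{equation}\label{jets}
\nabla_v\nabla^kf+\sS\star\nabla^kf=\nabla^kg+\sum_{j=1}^{k-1}B_{jk}\nabla^jf .
\end{equation}
Here $\sS\star$ is $\sS$ acting on tensors as a derivation. The $B_{jk}$ are
polynomials in the curvature, its derivatives, and the $\nabla^ir$ with
$i\le k+1$. The tensor $v^{\otimes k}$ is parallel along the ray, and the
component of $\nabla^kf$ along it is $\partial_r^{k-1}g$. On its orthogonal
complement, $\sS\star\ge1$. All data at $r=1$ are bounded, by compactness of $M$.

Differentiating $|\nabla r|^2=1$ a total of $k\ge3$ times gives an equation of
the same kind for $\nabla^kr$, whose right side contains only lower derivatives.
By induction, every $\nabla^kr$ is bounded. Induction in \eqref{jets} then shows
the following, for $0\le\alpha'<1$: if $g$ and all its derivatives are
$O(e^{-\alpha'r})$, so are the derivatives of $f$ of positive order. Apply this to
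$\psi_y$ with $\alpha'=0$. Then apply it to $\beta_Y$ and $\varphi_Y$ with
$\alpha'=\alpha$, using \eqref{basic}.
\end{proof}

Integrating in $y$ along geodesics shows that $r_\xi$ and $\psi_\xi$ exist, and
depend continuously on $\xi$ in $C^\infty(X)$. It also shows that, if $y$ is
within distance $R$ of the ray $[x,\xi)$ and $d(x,y)$ is large, then at $x$
\begin{equation}\label{compare}
|\nabla^k(r_y-r_\xi)|+|\nabla^k(\psi_y-\psi_\xi)|\le C_{k,R}\,e^{-\alpha d(x,y)},
\qquad k\ge1 .
\end{equation}
In particular, $q_\xi(x)$ defines a continuous function $q$ on $SM$, and
$q_y(x)=q(v_y(x))+O(e^{-\alpha r})$.

\subsection{Polar and horospherical coordinates}
For any pole $p$, the field $e^{2\psi_p}v_p$ is divergence free. Hence
$e^{2\psi_p}dx=dr\,d\omega$ for a measure $d\omega$ on the set of geodesics
issuing from $p$. The map $u\mapsto\tilde u=e^{-\psi_p}u$ identifies $L^2(X)$ with
$L^2(dr;L^2(d\omega))$, and
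\begin{equation}\label{polar}
L_p=\partial_r^2-\cA_r,\qquad \widetilde{Hu}=(-\partial_r^2+\cA_r-q_p)\tilde u .
\end{equation}
The operator $\cA_r$ has quadratic form $\int|\nabla^\perp f|^2d\omega$. Since
$\sS_p\ge1$ on $v_p^\perp$, we have $\partial_r\cA_r\le-2\cA_r$ as forms.

\subsection{Two consequences of ergodicity}
We use Anosov's theorems \cite{An}: the geodesic flow is mixing for the Liouville
measure, and the visual measures on $\partial X$ are mutually absolutely
continuous.

\begin{lemma}\label{ergodic}
{\rm (a)} For $a\in C(SM)$ and $\chi\in L^1(\RR_+\times S_oX)$,
\[
\lim_{t\to+\infty}\int\chi(\kappa,\omega)\,a(g^{t\kappa}\omega)\,d\kappa\,d\omega
=\overline a\int\chi\,d\kappa\,d\omega .
\]
{\rm (b)} If $a_r\to a$ in $L^2(SM)$ as $r\to\infty$, and $a_r(v)=a_r(-g^rv)$,
then $a$ is constant.
\end{lemma}

\begin{proof}
(a) Whether the forward averages of $a$ along a geodesic tend to $\overline a$
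depends only on its endpoint. By Birkhoff's theorem and absolute continuity, they
do so for almost every $\omega\in S_oX$. Now approximate $\chi$ by step functions.

(b) We have $\|a\|^2=\lim\langle a,a\circ(-g^r)\rangle$, and the limit is
$|\overline a|^2$ by mixing.
\end{proof}

\section{Geodesic flow and a family of polarizations on $T^*X$}

\subsection{Strategy}
Transporting a half-form along the geodesic flow solves the Schr\"odinger
equation up to the error $q$. We first show that convergence of the QGT forces $q$
to be constant on $SM$. This is a condition at infinity. In Section
\ref{secanalytic} we turn it, by spectral theory, into an identity at finite
distance. In Section \ref{secrigid} we differentiate that identity with respect to
the pole.

\subsection{From the vertical to the Fourier polarization}
Let $\phi_t$ be the Hamiltonian flow of $h=\frac12|\cdot|^2$ on $T^*X$, and let
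$\Pm_t=(\phi_{-t})_*\Pm_0$. The leaves of $\Pm_t$ are the graphs of the forms
$-d(r_y^2)/2t$, for $y\in X$. The leaves of $\Pm_{\rm F}$ are the graphs of the
forms $-\kappa\,dr_\xi$, for $(\kappa,\xi)\in\RR_+\times\partial X$.

\begin{proposition}
Off the zero section, $\Pm_t\to\Pm_{\rm F}$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
At a covector of length $\kappa$, the leaf of $\Pm_t$ has $r_y=t\kappa$. Its slope
is $-t^{-1}dr_y^2-\kappa\,\sS_y$, which tends to $-\kappa\,\sS_\xi$ by
\eqref{compare}.
\end{proof}

The punctured fiber $T_o^*X\setminus0\cong\RR_+\times S_oX$ is a cross-section of
$\Pm_{\rm F}$. It is also a cross-section of each $\Pm_t$ with $t>0$, apart from
one leaf. Restriction to it identifies all these quantum Hilbert spaces with
$L^2(\RR_+\times S_oX,d\kappa\,d\omega)$.

\subsection{Evolution of half-forms}\label{sechalf}
Pulling back $u\sqrt{dx}$ by the flow and restricting to this fiber gives the
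unitary operator
\[
(D_tu)(\kappa,\omega)=t^{1/2}\,\tilde u(t\kappa,\omega),
\]
where $\tilde u$ refers to the pole $o$. Let $\chi\in C_c^\infty(\RR_+\times S_oX)$
be real, and put $\Phi_t=D_t^{-1}\chi$. By Lemma \ref{transport}, the derivatives
of $\chi(r/t,\omega)$ on $X$ are $O(1/t)$. Hence, with errors in $L^2$,
\begin{equation}\label{test}
D_tH\Phi_t=-q(g^{t\kappa}\omega)\,\chi+o(1),\qquad
\nabla\Phi_t=\Phi_t\nabla\psi_o+o(1).
\end{equation}
Let $\cE$ be the Liouville mean of $|\nabla\psi_\xi|^2$. By Lemma
\ref{ergodic}(a),
\begin{equation}\label{energy}
\langle H\Phi_t,\Phi_t\rangle=\|\nabla\Phi_t\|^2\longrightarrow\cE\|\chi\|^2,
\qquad\text{and}\qquad \cE=-\overline q .
\end{equation}

The inequality below is a case of Mohsen's \cite{Mo}.

\begin{proposition}\label{mohsen}
We have $\cE\ge\lambda_0$, with equality if and only if $q$ is constant. In that
case $q\equiv-\lambda_0$.
\end{proposition}

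\begin{proof}
The inequality follows from \eqref{energy}. If $q$ is constant, then
$e^{\psi_\xi}$ is a positive eigenfunction with eigenvalue $\cE$, so
$\cE\le\lambda_0$.

Conversely, suppose that $\cE=\lambda_0$. For smooth real $a$ on $SM$, the
functions $a(v_o)\Phi_t$ are bounded in $H^1(X)$. The form $H-\lambda_0$ is
nonnegative, and its value on $\Phi_t$ tends to zero. By the Cauchy--Schwarz
inequality, \eqref{test} and Lemma \ref{ergodic}(a),
\[
0=\lim\,\langle(H-\lambda_0)\Phi_t,\,a(v_o)\Phi_t\rangle
=-\overline{(q+\lambda_0)a}\;\|\chi\|^2 .
\]
Since $a$ is arbitrary, $q\equiv-\lambda_0$.
\end{proof}

\section{Analytic results}\label{secanalytic}

In this section we assume that $q\equiv-\lambda_0$. Thus $V_p=q_p+\lambda_0$
vanishes for $p\in\partial X$, and is $O(e^{-r/2})$ on $r\geq 1$ for $p\in X$.

\subsection{A radiation estimate}
The multiplier argument below is of a classical type; compare \cite{IS}.

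\begin{lemma}\label{radiation}
Let $p$ be a pole and $\im\kappa\ge0$. Let $u\in H^2(X)$, and if $p\in X$ assume
that $u=0$ on $B(p,1)$. Put $w=\partial_r\tilde u-i\kappa\tilde u$ and
$F=(-\partial_r^2+\cA_r-\kappa^2)\tilde u$. Then
\[
\int e^{r/4}\|w(r)\|^2dr\le64\int e^{r/4}\|F(r)\|^2dr .
\]
\end{lemma}

\begin{proof}
First let $u\in C_c^\infty$. We have $\partial_rw=\cA\tilde u-F-i\kappa w$. Writing
$A=\langle\cA\tilde u,\tilde u\rangle$, we get
\begin{align*}
\partial_r\big(\|w\|^2-A\big)
&=2\im\kappa\,\big(\|w\|^2+A\big)-\langle(\partial_r\cA)\tilde u,\tilde u\rangle
-2\re\langle F,w\rangle\\
&\ge2A-2\|F\|\,\|w\| .
\end{align*}
Multiply by $\varrho=e^{r/4}/(1+\delta e^{r/4})$ and integrate. Since
$0<\varrho'\le2\varrho$, this gives
\[
\int\varrho'\|w\|^2\le2\int\varrho\,\|F\|\,\|w\| .
\]
The weight is bounded, so the inequality extends to $u\in H^2$. Apply the
Cauchy--Schwarz inequality, note that $\varrho^2/\varrho'=4e^{r/4}$, and let
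$\delta\to0$.
\end{proof}

\subsection{The Fourier--Helgason transform}
For $f\in C_c^\infty(X)$ define
\[
\hat f(\kappa,\xi)=\int_Xe^{i\kappa r_\xi(x)+\psi_\xi(x)}f(x)\,dx .
\]
On a rank one symmetric space this is Helgason's transform.

\begin{proposition}\label{plancherel}
The spectrum of $H$ is purely absolutely continuous. There is a function
$\gamma$ on $\RR_+$ such that the following holds for almost every $\kappa>0$ and
all $f\in C_c^\infty(X)$. With pole $o$, the function
$u=(H-\lambda_0-\kappa^2-i0)^{-1}f$ satisfies
\begin{equation}\label{farfield}
\big\|e^{-i\kappa r}\tilde u(r)-\gamma(\kappa)\hat f(\kappa,\cdot)\big\|_{L^2(S_oX)}
\le Ce^{-r/8},\qquad r\ge2,
\end{equation}
with $C$ locally uniform in $\kappa$. The spectral measure of $f$ at
$\lambda=\lambda_0+\kappa^2$ is
\begin{equation}\label{parseval}
\frac{\kappa}{\pi}\,|\gamma(\kappa)|^2
\Big(\int_{S_oX}|\hat f(\kappa,\omega)|^2d\omega\Big)\,d\lambda .
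\end{equation}
\end{proposition}

\begin{proof}
Let $\re\kappa$ range over a compact subset of $\RR_+$, and let
$0<\im\kappa\le1$. Let $f\in L^2$ be supported in a ball $B(y,R_0)$, and put
$u=(H-\lambda_0-\kappa^2)^{-1}f$.

\emph{Step 1: a local bound.} Use a pole $\xi\in\partial X$, with $r(y)=0$. Then
$F=\tilde f$, so Lemma \ref{radiation} gives $\int e^{r/4}\|w\|^2\le C\|f\|^2$. The
flux is
\begin{equation}\label{flux}
\im\langle\partial_r\tilde u,\tilde u\rangle
=\re\kappa\,\|\tilde u\|^2+\im\langle w,\tilde u\rangle .
\end{equation}
Its derivative is $-\im(\kappa^2)\|\tilde u\|^2+\im\langle\tilde u,\tilde f\rangle$,
and $\im(\kappa^2)\|u\|^2=\im\langle u,f\rangle$. So the flux is at most
$2\int|fu|$ in absolute value, and
\[
\|\tilde u(r)\|^2\le C\Big(\int_X|fu|\,dx+\|w(r)\|^2\Big).
\]
Integrate over $|r|\le R$, first with $R=R_0$ and then for all $R\ge R_0$. This
yields
\begin{equation}\label{local}
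\|u\|_{L^2(B(y,R))}\le Ce^{R/8}\|f\| .
\end{equation}
Hence the spectrum in $(\lambda_0,\infty)$ is absolutely continuous. By Fatou's
theorem, the resolvent has local boundary values for almost every $\kappa$.
Finally, $\lambda_0$ is not an eigenvalue. Indeed, a normalized positive ground
state would be unique, hence $\Gamma$-invariant, hence not in $L^2$.

\emph{Step 2: convergence along rays.} Now use the pole $y$. Apply Lemma
\ref{radiation} to $u$, cut off to vanish on $B(y,1)$. The new term $V_y\tilde u$
in $F$ is controlled by \eqref{local}, and the cutoff terms by elliptic estimates.
Thus $\int_2^\infty e^{r/4}\|w\|^2\le C\|f\|^2$, and this bound passes to the
boundary values. For real $\kappa$ we have
$\partial_r(e^{-i\kappa r}\tilde u)=e^{-i\kappa r}w$. So $e^{-i\kappa r}\tilde u(r)$
converges in $L^2(S_yX)$, at the rate $e^{-r/8}$.

\emph{Step 3: the Green kernel.} The Green kernel $G(\cdot,y)$ is a local
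parametrix plus the resolvent of a compactly supported $L^2$ function. Step 2
therefore applies to it, uniformly in $y$. For $v\in S_yX$ and $x=\exp_y(rv)$, put
\[
a_r(v)=e^{-i\kappa r}J(x,y)^{1/2}G(x,y).
\]
Then $a_r$ converges in $L^2(SM)$. Since $G$ and $J$ are symmetric,
$a_r(v)=a_r(-g^rv)$. By Lemma \ref{ergodic}(b), the limit is a constant
$\gamma(\kappa)$. So $G-\gamma e^{i\kappa d}J^{-1/2}$ tends to zero in $L^2$ on
distant shells of unit width, uniformly in $y$.

Integrate this against $f(y)$. As $x\to\xi$ we have
$d(x,y)-d(x,o)\to r_\xi(y)$ and $\psi(x,y)-\psi(x,o)\to\psi_\xi(y)$. Hence the
limit in Step 2, for the pole $o$, is $\gamma\hat f$. This proves
\eqref{farfield}.

For real $\kappa$ and large $r$, Green's formula shows that the flux
\eqref{flux} equals $\im\langle u,f\rangle$. Let $r\to\infty$ along a sequence on
which $w\to0$. We get $\im\langle u,f\rangle=\kappa|\gamma|^2\|\hat f\|^2$, and
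Stone's formula gives \eqref{parseval}.
\end{proof}

\subsection{The heat kernel}

\begin{proposition}\label{heat}
The heat kernel of $X$ is $p_t(x,y)=F(t,d(x,y))\,J(x,y)^{-1/2}$ for some function
$F$.
\end{proposition}

\begin{proof}
Let $\mu$ be the spectral measure of $\delta_o$. Let $\Pi$ be the orthogonal
projection of $L^2(X)$ onto the cyclic subspace
$\{m(H)\delta_o: m\in L^2(\mu)\}$. It commutes with $H$. Polarize
\eqref{parseval}, and let one argument tend to $\delta_o$, whose transform is $1$.
We find that $\Pi f=m_f(H)\delta_o$, where $m_f(\kappa)$ is the mean of
$\hat f(\kappa,\cdot)$ over $S_oX$.

\emph{Step 1: $\Pi$ preserves balls.} Let $f\in C_c^\infty(B(o,R))$ be real. Since
$|r_\xi|\le r_o$, the function $m_f$ is the Fourier transform of a real function
$\check m\in C_c^\infty(-R,R)$. Since $H$ is a real operator, $m_f$ is real
$\mu$-almost everywhere. As $\mu$ is absolutely continuous and $m_f$ is entire,
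$m_f$ is real on $\RR$. So $\check m$ is even, and
\begin{equation}\label{wave}
\Pi f=\int\check m(s)\cos\big(s\sqrt{H-\lambda_0}\big)\delta_o\,ds .
\end{equation}
By finite propagation speed, $\Pi f$ is supported in $B(o,R)$. Since $\Pi$ is
self-adjoint, it commutes with the indicator of every ball about $o$. Hence it
commutes with multiplication by every bounded radial function.

\emph{Step 2: $\Pi$ acts on the angular variable only.} Use polar coordinates about
$o$. Let $\eta\in C_c^\infty(\RR_+)$ and $e\in C^\infty(S_oX)$. By Step 1,
$\Pi(\eta\otimes e)=\eta(r)e_r$ for a smooth family $e_r$ independent of $\eta$.
For $\zeta\in C_c^\infty(\RR_+)$, the projection also commutes with
$[H,\zeta]=-2\zeta'\partial_r-\zeta''$. So $e_r$ does not depend on $r$. Thus
$\Pi=1\otimes\Pi_0$ for a projection $\Pi_0$ of $L^2(S_oX)$.

\emph{Step 3: $\Pi_0$ has rank one.} Let $u$ be a smooth solution of
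$(H-\lambda_0+1)u=0$ on the closed ball $\overline B(o,R)$, with $u(o)=0$. Then
$\cosh(s)\,u$ solves the wave equation associated with $H-\lambda_0$. By
\eqref{wave} and finite propagation speed, $\langle\Pi f,u\rangle=0$ for all
$f\in C_c^\infty(B(o,R))$. So $\tilde u(r)$ is orthogonal to the range of $\Pi_0$
for $r<R$, and by continuity for $r=R$. The Dirichlet problem is solvable, so the
boundary values of such $u$ form a subspace of codimension one in
$C^\infty(S_oX)$. Hence $\Pi_0$ has rank at most one.

The function $p_t(\cdot,o)$ lies in the range of $\Pi$. As $r\to0$, the function
$r^{(1-n)/2}J^{1/2}p_t$ tends uniformly to a positive constant. So the range of
$\Pi_0$ consists of the constants.

\emph{Step 4.} Since $o$ is arbitrary, $p_t(x,y)=F_y(t,d(x,y))J(x,y)^{-1/2}$ for
each $y$. By symmetry, $F_x(t,d)=F_y(t,d)$ whenever $d(x,y)=d$. Any two points are
joined by a finite chain with steps of length exactly $d$. So $F_y$ does not depend
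on $y$.
\end{proof}

\section{Lifting the geodesic flow to the quantum bundle}

\subsection{The quantum geodesic transform}
In \cite{FHMN}, the QGT is the composition of two operators. The first is the
evolution $e^{-itQ}$ generated by a quantization $Q$ of $h$. The second is the
prequantum lift of $\phi_t$, which pulls back half-forms and multiplies them by
$e^{-ith}$. On the cross-section of Section \ref{sechalf} this reads as follows.

\begin{definition}
Let $Q=\frac12(H-\lambda_0)$. The \emph{quantum geodesic transform} is
\[
U_t=e^{-it\kappa^2/2}\,D_t\,e^{-itQ}:\ L^2(X)\longrightarrow
L^2(\RR_+\times S_oX),\qquad t>0 .
\]
\end{definition}

On a symmetric space $\lambda_0=|\rho|^2$, so this is the operator of
\cite{FHMN}.

\subsection{The limit $t\to+\infty$}\label{seclimit}

\begin{theorem}\label{thmA}
Conditions {\rm (i)--(v)} of Theorem A are equivalent. When they hold,
\begin{equation}\label{limit}
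\lim_{t\to+\infty}U_tf=\sqrt{2/\pi}\;e^{-3\pi i/4}\,\kappa\,\gamma(\kappa)\,
\hat f(\kappa,\omega),\qquad f\in C_c^\infty(X),
\end{equation}
and $q_y(x)=\mathsf q(d(x,y))$ for some function $\mathsf q$.
\end{theorem}

\begin{proof}
Proposition \ref{mohsen} gives (iii)$\Leftrightarrow$(v), and Proposition
\ref{heat} gives (iii)$\Rightarrow$(iv). If (iv) holds, the heat equation reads
$\partial_tF=\partial_r^2F+q_yF$. So $q_y(x)$ depends only on $d(x,y)$. Then $q$ is
constant, and (iii) follows from Proposition \ref{mohsen}. Clearly
(ii)$\Rightarrow$(i).

\emph{Proof of} (i)$\Rightarrow$(v). Let $f\in H^1(X)$ with $\|f\|=1$, and put
$f_t=e^{-itQ}f$. Suppose that $|U_tf|=D_t|f_t|$ tends to $G$ along a sequence. Then
$\|G\|=1$. By \eqref{test} and Lemma \ref{ergodic}(a), along this sequence,
\[
\langle|f_t|,H\Phi_t\rangle\longrightarrow\cE\,\langle G,\chi\rangle .
\]
On the other hand, $\|\nabla|f_t|\|\le\|\nabla f_t\|=\|\nabla f\|$. So the left side
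is at most $\|\nabla f\|\,\|\nabla\Phi_t\|$, and \eqref{energy} gives
\[
\cE\,\langle G,\chi\rangle\le\|\nabla f\|\,\cE^{1/2}\|\chi\| .
\]
Letting $\chi\to G$, we obtain $\cE\le\|\nabla f\|^2$. The infimum over $f$ gives
$\cE\le\lambda_0$, and Proposition \ref{mohsen} gives (v).

\emph{Proof of} (iii)$\Rightarrow$(ii). Let $f\in C_c^\infty(X)$ be real, and let
$\vartheta\in C_c^\infty(\RR_+)$. With $u=u_\kappa$ as in Proposition
\ref{plancherel}, Stone's formula gives
\[
f_t:=e^{-itQ}\vartheta\big(\sqrt{H-\lambda_0}\big)f
=\frac1{\pi i}\int e^{-it\kappa^2/2}\,\vartheta(\kappa)\,
(u_\kappa-\overline{u_\kappa})\,\kappa\,d\kappa .
\]
Insert \eqref{farfield}. This writes $\tilde f_t$ as the sum of two free
one-dimensional waves and a remainder. The remainder is $O(e^{-r/8})$, uniformly in
$t$. It also tends to zero locally in $L^2$, because $f_t$ and the free waves do so,
by absolute continuity. Hence it tends to zero in $L^2$.

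For a Hilbert space valued function $a\in L^2(\RR)$, Dollard's formula
\cite[Thm.~IX.31]{RS} states that
\[
\int e^{i\kappa r-it\kappa^2/2}a(\kappa)\,d\kappa
=(2\pi/it)^{1/2}e^{ir^2/2t}a(r/t)+o(1)\quad\text{in }L^2(dr).
\]
The wave coming from $\overline{u_\kappa}$ therefore leaves the half-line $r>0$. The
other wave yields the right side of \eqref{limit}, multiplied by $\vartheta$. By
density, $U_t$ converges strongly to an isometry, which is given by \eqref{limit}.

It remains to show that this isometry is onto. For
$\chi\in C_c^\infty(\RR_+\times S_oX)$, put $\Psi_t=e^{ir^2/2t}D_t^{-1}\chi$. By
\eqref{polar} and Lemma \ref{transport}, $\|(i\partial_t-Q)\Psi_t\|=O(t^{-2})$. So
$U_t^{-1}\chi=e^{itQ}\Psi_t$ converges, and $\chi$ lies in the range of the limit.
\end{proof}

\begin{remark}\label{remrobust}
Condition (i) ignores all phase factors. Moreover, the proof of
(i)$\Rightarrow$(v) uses only that $e^{-itQ}$ is unitary and commutes with $H$. So
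when (v) fails, convergence also fails for every other choice of $Q$ as a real
function of $H$.
\end{remark}

\section{Rigidity}\label{secrigid}

\begin{theorem}\label{thmB}
Suppose that $n\le3$, or that the curvature of $M$ lies in $[-b^2,-1]$ with $b<2$.
Then the conditions of Theorem A hold if and only if the curvature is constant.
\end{theorem}

In constant curvature, both $J$ and the heat kernel are radial, so (iv) holds. From
now on we assume the conditions of Theorem A.

\subsection{Dimensions two and three}
Consider the short-time expansion
\[
p_t(x,y)\sim(4\pi t)^{-n/2}e^{-d^2/4t}\,d^{(n-1)/2}J^{-1/2}\,
\big(1+t\,a_1(x,y)+\cdots\big).
\]
By (iv), $a_1$ depends only on $d$. Let $s$ be the scalar curvature, and fix the sign
convention so that $R_{ijij}$ is a sectional curvature. On the diagonal we have
$a_1=s/6$, and by \cite{Ch}
\[
\nabla_i\nabla_ja_1=\tfrac1{20}\nabla_i\nabla_js+\tfrac1{60}\Delta R_{ij}
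+\tfrac1{90}\big(R_{iabc}R_j{}^{abc}+R_{iajb}R^{ab}-2R_{ia}R^a_j\big).
\]
So $s$ is constant, which settles the case $n=2$. Also, the displayed tensor is a
multiple of the metric.

Let $n=3$. The trace-free Ricci tensor $E$ is divergence free, since $s$ is constant.
Put $(\mathring RE)_{ij}=R_{iajb}E^{ab}$. An orthonormal frame that diagonalizes the
Ricci tensor also diagonalizes the curvature operator. In such a frame one checks
that
\[
R_{iabc}R_j{}^{abc}=2R_{iajb}R^{ab}+2R_{ia}R^a_j-sR_{ij}.
\]
So the bracket above equals $3\mathring RE$, and $\Delta E+2\mathring RE$ is a
multiple of the metric. Pairing with $E$ gives
$\int|\nabla E|^2=2\int\langle\mathring RE,E\rangle$. We now argue as Koiso does in
\cite{Ko}. Integration by parts gives
\[
\int_M\nabla_kE_{ij}\nabla_iE_{kj}
=\int_M\Big(\langle\mathring RE,E\rangle-R_{ij}E_{ik}E_{jk}\Big),
\]
and the left side is at most $\int|\nabla E|^2$. Let $E_i$ be the eigenvalues of $E$,
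and let $K_{ij}$ be the sectional curvatures in an eigenframe. Then
\[
0\le\int_M\Big(\langle\mathring RE,E\rangle+R_{ij}E_{ik}E_{jk}\Big)
=\int_M\sum_{i<j}K_{ij}(E_i+E_j)^2 .
\]
All $K_{ij}$ are negative, so $E=0$. Thus the curvature is constant.

\subsection{Affine functions}
We turn to the pinched case, where $1\le\sS_\xi\le b$ on $v_\xi^\perp$. Fix
$\theta\in(b,2)$, and take $\alpha=\theta/2$ in Lemma \ref{transport}. In this
subsection only the pinching is used.

\begin{lemma}\label{affine}
There is a continuous $\Gamma$-invariant field of linear maps
$\cT(x,\xi):T_xX\to\mathrm{Sym}^2T_x^*X$ with the following property. Let $y$ be within
distance $R$ of the ray $[x,\xi)$, with $r=d(x,y)$ large. Let $f$ be either $\beta_Y$
with $|Y|=1$, or $\varphi_Y$ with $Y=\nabla_yd(x,y)$. Then, on $B(x,R)$,
\begin{equation}\label{almostaffine}
|v_\xi\cdot\nabla f|+|\nabla^2f-\cT\nabla f|+|(L_y-L_\xi)f|\le C_R\,e^{-\theta r}.
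\end{equation}
\end{lemma}

\begin{proof}
Let $x'\in B(x,R)$. The geodesic from $\xi$ to $x'$ passes within bounded distance of
$y$. From there on, it stays within bounded distance of $[y,x]$. We work on this part
of it, starting at a large fixed distance from $y$. Let $s$ be the distance to $y$,
which is arclength up to a bounded error.

We claim that $g=v_\xi\cdot\nabla f$ and its first two derivatives are
$O(e^{-\theta s})$ there. By Lemma \ref{transport} and \eqref{compare}, this is true
of $(v_\xi-v_y)\cdot\nabla f$. The same two estimates bound $(L_y-L_\xi)f$. It remains
to consider $v_y\cdot\nabla f$, which vanishes if $f=\beta_Y$. If $f=\varphi_Y$, it
equals $-\frac12L_y\beta_Y$, and
\[
\beta_Y=1-\tfrac12|\omega+Y|^2 .
\]
Now $-Y$ is the direction of $x$ as seen from $y$. So $\omega+Y=O(e^{-s})$ at the
points considered, and its derivatives are $O(e^{-\alpha s})$. Hence all derivatives of
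$\beta_Y$ are $O(e^{-\theta s})$. This proves the claim.

Write $v=v_\xi$ and $\sS=\sS_\xi$. Put $a=\nabla^\perp f$, and let $B$ be the restriction
of $\nabla^2f$ to $v^\perp$. Equation \eqref{jets}, for $k=1,2$ and the pole $\xi$,
becomes
\[
\nabla_va+\sS a=O(e^{-\theta s}),\qquad
\nabla_vB+\sS\star B+Ka=O(e^{-\theta s}).
\]
Here $K$ is a continuous tensor field on $SM$, built from $\nabla^3r_\xi$ and the
curvature. On linear maps $T:v^\perp\to\mathrm{Sym}^2v^\perp$, the symmetric operator
$T\mapsto\sS\star T-T\sS$ is at least $2-b>0$. Integrating from $-\infty$ along the
flow, we therefore obtain a continuous solution on $SM$ of
\[
\nabla_vT+\sS\star T-T\sS+K=0 .
\]
Then $(\nabla_v+\sS\star)(B-Ta)=O(e^{-\theta s})$. Since $\sS\star\ge2>\theta$ on
$\mathrm{Sym}^2v^\perp$, it follows that $B-Ta=O(e^{-\theta s})$. The remaining
components of the Hessian are $\nabla^2f(v,\cdot)=\nabla g-\sS\nabla f$.

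Define $\cT v=0$. For $a\perp v$, let $\cT a$ be the symmetric form which equals $Ta$ on
$v^\perp$ and satisfies $(\cT a)(v,\cdot)=-\sS a$. This field has the required property.
\end{proof}

\begin{definition}
Let $\Aff_\xi$ be the space of functions $f\in C^2(X)$, modulo constants, such that
$v_\xi\cdot\nabla f=0$ and $\nabla^2f=\cT(\cdot,\xi)\nabla f$.
\end{definition}

The map $f\mapsto\nabla f(x)$ is an isomorphism from $\Aff_\xi$ onto $v_\xi(x)^\perp$.
It is injective because $\nabla f$ solves a linear ODE along paths. To see that it is
onto, fix $a\perp v_\xi(x)$ and let $y\to\xi$ along the ray from $x$. By comparison, we
can choose $Y$ with $\nabla\beta_Y(x)=a$ and $|Y|\le Ce^{br}|a|$. The errors in
\eqref{almostaffine} are then $O(e^{(b-\theta)r})$. By Gronwall's inequality,
$\beta_Y-\beta_Y(x)$ converges in $C^2$ on bounded sets, and the limit lies in
$\Aff_\xi$. The ODE also shows that this element depends continuously on $(x,\xi,a)$.

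Let $f$ be as in Lemma \ref{affine}, and let $f_0\in\Aff_\xi$ satisfy
$\nabla f_0(x)=\nabla^\perp f(x)$. Gronwall's inequality likewise gives
\begin{equation}\label{approx}
|L_yf-L_\xi f_0|\le C_R\,e^{-\theta r}\quad\text{on }B(x,R).
\end{equation}

\subsection{Affine functions are harmonic}
Put
\[
N(x,\xi)=\{\nabla f(x):f\in\Aff_\xi,\ L_\xi f\equiv0\},
\]
and let $W(x,\xi)$ be its orthogonal complement in $v_\xi(x)^\perp$. The dimension of
$N$ depends only on $\xi$. It is upper semicontinuous and $\Gamma$-invariant. Since
$\Gamma$ acts minimally on $\partial X$, it is constant. So $N$ and $W$ are continuous
vector bundles over $SM$. By compactness, there are $R$ and $C$ such that
\[
\dist\big(\nabla f_0(x),N(x,\xi)\big)\le C\sup_{B(x,R)}|L_\xi f_0|,
\qquad f_0\in\Aff_\xi .
\]
We fix this $R$. In view of \eqref{approx}, every $f$ as in Lemma \ref{affine} satisfies
\begin{equation}\label{distN}
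\dist\big(\nabla f(x),N(x,\xi)\big)\le C\sup_{B(x,R)}|L_yf|+Ce^{-\theta r}.
\end{equation}

\begin{proposition}\label{Wzero}
We have $W=0$. Consequently $|L_y\beta_Y|\le Ce^{-\theta r}$ for $|Y|=1$ and $r\geq1$.
\end{proposition}

\begin{proof}
\emph{Step 1.} By Theorem \ref{thmA} and \eqref{basic},
$L_y\varphi_Y=\mathsf q'(r)\beta_Y$. Pair this with $\beta_Y$ in $L^2(d\omega)$. Using
\eqref{polar} and $\partial_r\varphi_Y=\frac12\cA_r\beta_Y$, we get
\[
\mathsf q'(r)\int\beta_Y^2\,d\omega
=\tfrac12\,\partial_r\!\int|\nabla\beta_Y|^2d\omega
-\int\nabla\beta_Y\cdot\nabla\varphi_Y\,d\omega .
\]
The right side is $O(e^{-\theta r})$ by Lemma \ref{transport}. Thus
$L_y\varphi_Y=O(e^{-\theta r})$ for all unit vectors $Y$.

\emph{Step 2.} Let $x$ and $y$ be far apart on a geodesic with endpoints $\xi$ and
$\eta$, in the order $\xi,y,x,\eta$. Put $r=d(x,y)$. For $y'\in B(y,R)$, let
$Y'=\nabla_{y'}d(x,y')$. By Step 1 and \eqref{distN}, the gradient
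$\nabla\varphi_{Y'}(x)$ is within $Ce^{-\theta r}$ of $N(x,\xi)$. So for every unit
vector $Z\in W(x,\xi)$,
\[
\partial_Z\partial_{Y'}\psi(x,y')=O(e^{-\theta r}).
\]
Now exchange the roles of the two points. Since $\psi$ is symmetric, the second identity
in \eqref{basic}, with pole $x$, says that the left side equals
$-\frac12(L_x\beta_Z)(y')$. Hence $L_x\beta_Z=O(e^{-\theta r})$ on $B(y,R)$. Apply
\eqref{distN} again, this time at $(y,\eta)$ and to $f=\beta_Z$. We obtain
\begin{equation}\label{null}
|\partial_Z\partial_{Z^*}d(x,y)|\le Ce^{-\theta r}|Z|\,|Z^*|,
\qquad Z\in W(x,\xi),\ Z^*\in W(y,\eta).
\end{equation}

\emph{Step 3.} We show that $W(v)\cap W(-v)=0$ for every unit vector $v$. Let $z$ lie in
the intersection. Let $c$ be the geodesic with $c'(0)=v$, running from $\xi$ to $\eta$.
Define Jacobi fields along $c$ by
\[
\dot Z=\sS_\xi Z,\qquad \dot Z^*=-\sS_\eta Z^*,\qquad Z(0)=Z^*(0)=z .
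\]
For $f\in\Aff_\xi$, the number $df(Z(t))$ does not depend on $t$. So
$Z(t)\in W(c(t),\xi)$ for all $t$, and likewise $Z^*(t)\in W(c(t),\eta)$.

Take $x=c(t)$ and $y=c(-t)$. Since $|Z(t)|$ and $|Z^*(-t)|$ are at most $e^{bt}|z|$,
\eqref{null} gives
\[
\partial_{Z(t)}\partial_{Z^*(-t)}d(x,y)=O(e^{-2(\theta-b)t})\longrightarrow0 .
\]
Let $A$ be the Jacobi field with $A(-t)=0$ and $A(t)=Z(t)$. The left side equals
$-\langle\dot A(-t),Z^*(-t)\rangle$, which is minus the Wronskian of $A$ and $Z^*$. The
norm of a Jacobi field is convex, so $|Z-A|\le|Z(-t)|$ on $[-t,t]$. This bound tends to
zero. So the Wronskian tends to that of $Z$ and $Z^*$, namely
$\langle(\sS_\xi+\sS_\eta)z,z\rangle\ge2|z|^2$. Hence $z=0$.

\emph{Step 4.} Restrict $W$ to one unit tangent sphere. By Step 3 and Lemma
\ref{topology} of the Appendix, $W=0$. So $L_\xi$ annihilates $\Aff_\xi$, and the last
assertion follows from \eqref{approx}.
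\end{proof}

\subsection{End of the proof of Theorem \ref{thmB}}
For $y\in X$ and $r>0$, consider the smooth map
\[
w_r:S_yX\to T_yX,\qquad w_r(\omega)=\nabla_y\psi(x,y),\quad x=\exp_y(r\omega).
\]
Thus $\langle w_r,Y\rangle=\varphi_Y$. As $r\to\infty$, $w_r(\omega)$ tends to
$w(\omega)=\nabla\psi_\xi(y)$, where $\xi$ is the endpoint in the direction $\omega$.
The differential of $\omega\mapsto x$ has norm at most $Ce^{br}$.

By Proposition \ref{Wzero}, $\partial_r\varphi_Y=-\frac12L_y\beta_Y=O(e^{-\theta r})$. All
derivatives of this function are bounded. By interpolation on unit balls, its gradient is
$O(e^{-\theta'r})$ for some $\theta'>b$. Hence $\partial_r\,dw_r=O(e^{(b-\theta')r})$. So
$w_r\to w$ in $C^1(S_yX)$, uniformly in $y$. We establish three properties of $w$.

(a) $\langle dw,\omega\rangle=0$. Indeed, let $Y=-\omega=\nabla_yd(x,y)$. For a unit vector
$Z\in T_xX$, we have
$\partial_Z\varphi_Y=-\frac12(L_x\beta_Z)(y)=O(e^{-\theta r})$. So
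$\langle dw_r,\omega\rangle=O(e^{(b-\theta)r})$.

(b) The trace of $dw$ on $\omega^\perp$ is a constant $\tau$ on $SM$. To see this, let
$\mathsf M$ and $\mathsf P$ be the mixed Hessians $\nabla_x\nabla_y\psi$ and
$\nabla_x\nabla_yd$, restricted to the normal spaces of the geodesic at $x$ and $y$. Since
$\nabla_yd=-\omega$, the trace of $dw_r$ on $\omega^\perp$ is
$\tau_r=-\tr(\mathsf M\mathsf P^{-1})$. Exchanging $x$ and $y$ transposes both matrices.
So $\tau_r(\omega)=\tau_r(-g^r\omega)$, and Lemma \ref{ergodic}(b) applies.

(c) $\int w\,d\omega=0$. Indeed,
$\partial_r\int\varphi_Y\,d\omega=\frac12\int\cA_r\beta_Y\,d\omega=0$, and
$w_r=\frac{n-1}{2r}\,\omega+O(r)$ as $r\to0$.

Put $\sigma(\omega)=\langle w(\omega),\omega\rangle$. Let $\nabla^S$ and $\Delta^S$ refer to
the round sphere $S_yX$. By (a), $w=\nabla^S\sigma+\sigma\omega$. By (b),
\[
\Delta^S\sigma+(n-1)\sigma=\tau .
\]
So $\sigma=\frac{\tau}{n-1}+\langle a,\omega\rangle$ for some $a\in T_yX$, and then
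$w=\frac{\tau}{n-1}\,\omega+a$. By (c), $a=0$. Finally, $\omega=-v_\xi(y)$ and
$2v_\xi\cdot\nabla\psi_\xi=-\Delta r_\xi$. Therefore
\[
\Delta r_\xi=2\sigma=\frac{2\tau}{n-1}\qquad\text{on }X,\ \text{for all }\xi\in\partial X .
\]

All horospheres thus have the same constant mean curvature. A closed negatively curved
manifold with this property is locally symmetric \cite{FL,BFL,BCG}. The only strictly
$1/4$-pinched symmetric spaces of negative curvature are the real hyperbolic ones. This
completes the proof. \qed

\appendix

\section{Distributions on spheres}

\begin{lemma}\label{topology}
Let $W$ be a continuous subbundle of $TS^{n-1}$, with $W(v)\subset v^\perp\subset\RR^n$. If
$W(v)\cap W(-v)=0$ for all $v$, then $W=0$.
\end{lemma}

\begin{proof}
Suppose that $W$ has rank $k\ge1$. Then $2k\le n-1$. Over a closed hemisphere, choose a
frame $e_1,\dots,e_k$ of $W$, and restrict it to the equator $S^{n-2}$. There, the vectors
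\[
v,\qquad e_i(v)-e_i(-v),\qquad e_i(v)+e_i(-v)\qquad(1\le i\le k)
\]
are linearly independent. The first $k+1$ of them are odd in $v$, and the others are even.
So the trivial bundle $\RR^n$ over $\mathbb{RP}^{n-2}$ is the sum of $k+1$ tautological line
bundles, $k$ trivial ones, and a bundle of rank $n-1-2k$. Taking Stiefel--Whitney classes,
\[
(1+x)^{k+1}p(x)\equiv1\pmod{x^{n-1}}
\]
for some $p\in\mathbb F_2[x]$ of degree at most $n-1-2k$. The left side has degree at most
$n-k$, and it is not the constant polynomial $1$. Hence $k=1$ and $(1+x)^2p=1+x^{n-1}$.
Differentiating at $x=1$ shows that $n-1$ is even. But an even-dimensional sphere has no
line field.
\end{proof}

\end{document}
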